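\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPb}{\overline{\mathbb{C}P}{}^2}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Homology spheres in positive symplectic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Liouville domain with integer homology sphere boundary in a closed symplectic 4-manifold with $c_1\cdot[\omega]>0$ is either a homology ball or has intersection form $E_8$. More generally, we determine the intersection forms of all strong fillings of a contact homology sphere with a uniruled cap. If the boundary is the link of a normal surface singularity other than $S^3$, with any contact structure, then the minimal resolution must have intersection form $E_8$. In particular, no such link is a contact type hypersurface in $S^2\times S^2$ or in $\CP\# k\CPb$ for $k\leq 7$. In the other direction, we show that infinitely many Brieskorn spheres do bound Weinstein domains in positive rational surfaces.
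\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}

A closed hypersurface $Y$ in a symplectic 4-manifold $(X,\omega)$ has \emph{contact type} if it is transverse to a Liouville vector field defined near it. Such a field gives $Y$ a contact structure, and with it an orientation. When $Y$ separates, the field points out of the \emph{convex side} and into the \emph{concave side}. The convex side is a \emph{Liouville domain} if the Liouville field extends over it, and a \emph{Weinstein domain} if moreover the extension can be taken gradient-like for a Morse function. Mark and Tosun ask the following \cite[Questions 1.1 and 1.3]{MT2}.

\begin{question}\label{mainq}
Given $(X,\omega)$, which 3-manifolds occur in $X$ as separating contact type hypersurfaces, and which 4-manifolds occur as Weinstein domains?
\end{question}

For $X=\R^4$ they proved that no Brieskorn homology sphere has contact type \cite{MT1}. In \cite{MT2} they consider closed manifolds that are \emph{positive}, meaning that $c_1(X)\cdot[\omega]>0$. Every symplectic form on a \emph{small} rational surface, that is, on $S^2\times S^2$ or $\CP\#k\CPb$ with $k\leq 9$, is positive \cite[Proposition 2.3]{MT2}. They show that if a Brieskorn sphere $Y$ bounds a Weinstein domain in a positive rational surface, then the domain has an even, negative definite intersection form of rank $4d(Y)>0$, where $d$ is the Heegaard Floer correction term \cite[Theorem 1.4]{MT2}. They give one example, the Poincar\'e sphere $\Sigma(2,3,5)$ in $\CP\#8\CPb$.

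Our first result applies to every integer homology sphere, and leaves exactly two possibilities for the intersection form. Throughout, $E_8$ is negative definite.

\begin{theorem}\label{domainthm}
Let $W$ be a Liouville domain in a positive symplectic 4-manifold $X$, and suppose $\partial W$ is an integer homology sphere. Then one of the following holds.
\begin{enumerate}
\item $W$ is an integer homology ball.
\item $H_1(W)=0$, the intersection form of $W$ is $E_8$, and $X$ is diffeomorphic to $\CP\#k\CPb$ with $k\geq 8$.
\end{enumerate}
\end{theorem}

This rigidity is not seen by the Floer-theoretic obstruction of \cite{MT2}. For instance, it excludes the $L$-space $\Sigma(2,3,5)\#\Sigma(2,3,5)$; see Section \ref{nonexamples}.

By a \emph{singularity link} we mean the link of a normal complex surface singularity with its usual orientation, or equivalently the boundary of a connected negative definite plumbing. Brieskorn spheres are the homology sphere links with star-shaped graphs. As in \cite{MT1,MT2}, we require embeddings to induce the given orientation. We place no condition on the induced contact structure.

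\begin{theorem}\label{linkthm}
Let $Y\neq S^3$ be a singularity link that is an integer homology sphere. Suppose that either
\begin{enumerate}
\item[a)] $Y$ bounds a Liouville domain in a positive symplectic 4-manifold $X$, or
\item[b)] $Y$ is a contact type hypersurface in a small rational surface $X$.
\end{enumerate}
Then the minimal resolution of the singularity has intersection form $E_8$, and $X$ is diffeomorphic to $\CP\#k\CPb$ with $k\geq 8$.
\end{theorem}

\begin{corollary}\label{linkcor}
No integer homology sphere singularity link other than $S^3$ has contact type in $S^2\times S^2$ or in $\CP\#k\CPb$ with $k\leq 7$, for any symplectic form. No rational homology sphere singularity link other than $S^3$ has contact type in standard $\R^4$.
\end{corollary}

One might expect the Poincar\'e sphere to be the only link allowed by Theorem \ref{linkthm}. However, the exceptional curves need not form a basis of roots, and Tange found infinite families of Brieskorn spheres whose blown-down plumbings have form $E_8$ \cite{Tange}. We show that infinitely many links do occur, and that the condition in Theorem \ref{linkthm} is exact on a two-parameter family.

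\begin{theorem}\label{familythm}
Let $a,b\geq 3$ be relatively prime with $a+b$ divisible by $8$, and put $c=(ab+1)/8$. Then $\Sigma(a,b,c)$ bounds a Weinstein domain in a positive symplectic 4-manifold if and only if $a\equiv\pm3 \pmod 8$. In that case it does so in $\CP\#k\CPb$, where
\[
k=8+\frac{(a-1)(b-1)-8}{16}.
\]
\end{theorem}

For example, $\Sigma(3,5,13)$ bounds a Weinstein domain in the small rational surface $\CP\#9\CPb$. We have not proved the converse of Theorem \ref{linkthm}(a) in general, and we cannot decide the case of $\Sigma(3,4,7)$.

\begin{question}
Does every singularity link whose minimal resolution has form $E_8$ bound a Weinstein domain in a positive rational surface?
\end{question}

\subsection{Uniruled caps and the structural theorem}

A \emph{cap} for a contact 3-manifold $(Y,\xi)$ is a compact symplectic manifold $(V,\omega)$ with concave contact type boundary $(Y,\xi)$. If $Y$ is a rational homology sphere, the number $c_1(V)\cdot[\omega]$ is defined. Following Li, Mak and Yasui \cite{LMY}, the cap is \emph{uniruled} if this number is positive. They proved that a uniruled cap gives a bound, depending on the cap, for the Betti numbers of minimal fillings. For integer homology spheres we find the intersection forms themselves.

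\begin{theorem}\label{fillingthm}
Let $(Y,\xi)$ be a contact integer homology sphere with a uniruled cap. There is $\epsilon\in\{0,1\}$ such that every strong filling $W$ of $(Y,\xi)$ has $H_1(W)=0$ and intersection form
\[
\epsilon E_8\oplus j\langle-1\rangle
\]
for some $j\geq0$. If the symplectic form on $W$ is exact, then $j=0$.
\end{theorem}

The two cases are modeled by Etnyre's theorem that fillings of planar homology spheres are diagonalizable \cite{Etnyre}, and by Ohta and Ono's theorem on fillings of the Poincar\'e sphere \cite{OO2}. The proof studies the lattice $[\omega]^\perp$ in a positive rational surface. It is close in spirit to the work of Li, Li and Wu on Lagrangian root systems \cite{LLW}, but we do not assume that the lattice has any roots.

To apply Theorem \ref{fillingthm} to a singularity link we need a filling whose intersection form is known. The following auxiliary result provides one.

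\begin{theorem}\label{resolutionthm}
Let $Y$ be a singularity link that is a rational homology sphere, and let $\xi$ be a strongly fillable contact structure on $Y$ with a uniruled cap. Then $\xi$ has a Stein filling diffeomorphic to a resolution of the singularity.
\end{theorem}

For Seifert fibered $Y$ this is contained in the classification of Cavallo and Matkovi\v c \cite[Theorem 1.1]{CM}, which needs no cap. They also use their classification to obtain Floer-theoretic conditions on contact type embeddings of such manifolds.

\subsection{Organization}

In Section \ref{mainsec} we prove Theorems \ref{domainthm} and \ref{fillingthm}, and then Theorem \ref{linkthm} and Corollary \ref{linkcor} assuming Theorem \ref{resolutionthm}. Section \ref{examplesec} contains examples and the proof of Theorem \ref{familythm}. Theorem \ref{resolutionthm} is proved in Section \ref{resolutionsec}.

\section{Proof of Theorems \ref{domainthm}, \ref{linkthm} and \ref{fillingthm}}\label{mainsec}

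On a closed 4-manifold we identify $H_2$ with $H^2$. We use repeatedly that a positive symplectic 4-manifold is a blowup of $\CP$ or of a ruled surface, and so has $b^+=1$ \cite{Liu,OO1}.

\subsection{Caps and closed manifolds}

Suppose $X=W\cup_YV$ is the union of a filling and a cap of a rational homology sphere. Then $H_2(X;\R)$ is the orthogonal sum of $H_2(W;\R)$ and $H_2(V;\R)$, and the same holds over $\Z$ if $Y$ is an integer homology sphere. Write $[\omega]=\omega_W+\omega_V$. The cap is uniruled when $c_1(X)\cdot\omega_V>0$. If $\alpha$ is the contact form on $Y$, Stokes' theorem gives
\[
\omega_V^2=\int_V\omega\wedge\omega+\int_Y\alpha\wedge d\alpha>0 .
\]

\begin{lemma}\label{gluelemma}
Let $(Y,\xi)$ be a contact rational homology sphere.
\begin{enumerate}
\item If $W$ is a strong filling and $V$ is a uniruled cap, then for small $t>0$ the manifold $W\cup V$ has a continuous family of positive symplectic forms $\omega_t$ in the classes $t\omega_W+\omega_V$. Each contains a rescaled copy of $W$, and $W$ is negative definite.
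\item If $Y$ has a uniruled cap, then so does every contact rational homology sphere with a strong cobordism to $Y$.
\item If $Y\subset X$ is as in (a) or (b) of Theorem \ref{linkthm}, then its concave side is a uniruled cap.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), scale $W$ by $t$ and join it to $V$ by a piece of the symplectization. As $t\to0$, the number $c_1\cdot[\omega_t]$ tends to $c_1\cdot\omega_V>0$. Thus $b^+=1$, and $\omega_V^2>0$ shows that $W$ is negative definite. Scaling a cobordism in the same way proves (2).

In case (a) of (3) we have $\omega_V=[\omega]$. In case (b), $\omega_V^2=\omega_V\cdot[\omega]>0$, so $\omega_V$ lies in the open forward cone. Since $c_1^2\geq0$ and $c_1\cdot[\omega]>0$, the class $c_1$ is a nonzero element of the closed forward cone. Hence $c_1\cdot\omega_V>0$.
\end{proof}

\subsection{Unimodular lattices of zero area}

If $X$ is a blowup of a ruled surface over a base of positive genus, we call it \emph{irrational} and write $F$ for the fiber class.

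\begin{proposition}\label{latticeprop}
Let $(X,\omega)$ be positive, and let $\Lambda\subset H_2(X;\Z)$ be a nonzero unimodular sublattice orthogonal to $[\omega]$. If $X$ is irrational, assume also that $\Lambda$ is orthogonal to $F$. Then $X\cong\CP\#k\CPb$ with $k\geq8$, the class $c_1$ is orthogonal to $\Lambda$, and $\Lambda\cong E_8$.
\end{proposition}

\begin{proof}
Since $b^+=1$, the lattice $\Lambda$ is negative definite. Since it is unimodular, orthogonal projection to $\Lambda$ is defined over $\Z$.

Suppose $X$ is irrational. Then $F^\perp$ is spanned by $F$ and exceptional classes $e_1,\dots,e_k$, and $\Lambda$ maps isometrically onto an orthogonal summand of $F^\perp/F\cong k\langle-1\rangle$. So $\Lambda$ contains a class $e_i+nF$. Both $e_i$ and $F-e_i$ are represented by symplectic spheres, so $0<\omega(e_i)<\omega(F)$. Therefore $\omega(e_i+nF)\neq0$, a contradiction. Hence $X$ is rational.

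On a rational surface, the wall crossing formula \cite{LL1} and Taubes' inequalities \cite{Taubes} give the following: if $A\neq0$ and $A^2+c_1\cdot A\geq0$, then either $\omega(A)>0$ or $\omega(-c_1-A)\geq0$. As $X$ is positive, no such $A$ has $\omega(A)=0$. The projection $A$ of $-c_1$ to $\Lambda$ satisfies $A^2+c_1\cdot A=0$ and $\omega(A)=0$, so it vanishes. Thus $c_1$ is orthogonal to $\Lambda$. It follows that $\Lambda$ is even, so it has rank at least $8$, and $X\cong\CP\#k\CPb$ with $k\geq8$.

By \cite{LL2,KK} there is a \emph{reduced} basis $h,e_1,\dots,e_k$ of $H_2(X;\Z)$. This is an orthogonal basis with $h^2=1$ and $e_i^2=-1$ in which
\[
c_1=3h-\sum e_i,\qquad [\omega]=m_0h-\sum m_ie_i,
\]
where $m_1\geq\dots\geq m_k>0$ and $m_0\geq m_1+m_2+m_3$. Let $r$ be least such that $\Lambda$ lies in the span of $h,e_1,\dots,e_r$. Then $r\geq\operatorname{rank}\Lambda\geq8$. The truncated classes
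\[
u=3h-\sum_{i=1}^re_i,\qquad w=m_0h-\sum_{i=1}^rm_ie_i
\]
are orthogonal to $\Lambda$, and $u\cdot w\geq c_1\cdot[\omega]>0$. Consider
\[
\eta=w-m_ru=n_0h-\sum_{i=1}^rn_ie_i .
\]
Its coefficients satisfy $n_1\geq\dots\geq n_r=0$ and $n_0\geq n_1+n_2+n_3$.

We claim that $\eta^2\geq0$. First, $\sum_{i\geq1} n_i\leq3n_0$. For $r\leq9$ this follows from the inequalities just stated, and for $r\geq9$ it follows from
\[
3n_0-\sum_{i\geq1} n_i=u\cdot w+(r-9)m_r>0 .
\]
Therefore $\sum_{i\geq1} n_i^2\leq n_1^2+n_2^2+n_3(3n_0-n_1-n_2)$, and
\begin{align*}
\eta^2&\geq n_0(n_0-3n_3)-n_1^2-n_2^2+n_3(n_1+n_2)\\
&\geq(n_1+n_2+n_3)(n_1+n_2-2n_3)-n_1^2-n_2^2+n_3(n_1+n_2)\\
&=2(n_1n_2-n_3^2)\geq0 .
\end{align*}

Let $\lambda$ be the projection of $e_r$ to $\Lambda$. It is nonzero by the choice of $r$, so $\lambda^2\leq-2$ and
\[
(e_r-\lambda)^2=-1-\lambda^2>0 .
\]
The class $\eta$ is orthogonal to both $e_r$ and $\lambda$. It therefore lies in the negative definite space $(e_r-\lambda)^\perp$, and the claim forces $\eta=0$. Now $0<u\cdot w=(9-r)m_r$, so $r=8$. Thus $\Lambda$ is even, unimodular and definite of rank $8$, and so $\Lambda\cong E_8$.
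\end{proof}

\begin{lemma}\label{h1lemma}
Suppose a positive manifold is split as $X=W\cup_YV$ along an integer homology sphere, with $W$ negative definite. Then $H_1(W)=0$, and if $X$ is irrational then $F$ is orthogonal to $H_2(W)$.
\end{lemma}

\begin{proof}
We have $H_1(X)=H_1(W)\oplus H_1(V)$, and this group is torsion-free. This settles the rational case. In the irrational case the cup product on $H^1(X;\R)$ is a nondegenerate pairing with values in the line $\R F$. The summands $H^1(W;\R)$ and $H^1(V;\R)$ pair trivially with each other, and products within a summand lie in $H^2(W;\R)$ or $H^2(V;\R)$ respectively. So $F$ lies in one of the latter two spaces, and since $F^2=0$ it lies in $H^2(V;\R)$. Nondegeneracy then gives $H^1(W;\R)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domainthm}]
The lattice $H_2(W)$ is unimodular and orthogonal to $[\omega]$, hence negative definite. Apply Lemma \ref{h1lemma} and Proposition \ref{latticeprop}.
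\end{proof}

\begin{proof}[Proof of Theorem \ref{fillingthm}]
Form $(X,\omega_t)=W\cup V$ as in Lemma \ref{gluelemma}(1). By Lemma \ref{h1lemma}, $H_1(W)=0$. The set of classes of symplectic $(-1)$-spheres does not depend on $t$, and letting $t\to0$ shows that $\omega_V\cdot e\geq0$ for each such class $e$.

Suppose $\omega_V\cdot e=0$. Then $e$ is a vector of square $-1$ in the definite lattice
\[
H_2(W)\oplus\bigl(H_2(V)\cap\omega_V^\perp\bigr),
\]
so it lies in one summand. Since $\omega_t$ vanishes on the second, $e\in H_2(W)$. Let $e_1,\dots,e_j$ be all such classes; there are none if $W$ is exact. They are pairwise orthogonal, so $H_2(W)=\Lambda\oplus j\langle-1\rangle$ with $\Lambda$ unimodular. For a generic compatible almost complex structure they are represented by disjoint holomorphic spheres. Blow these down to obtain $X'$.

The class $\omega_V$ lies in the forward cone of $X'$ and is positive on all its exceptional classes. By Li and Liu's description of the symplectic cone when $b^+=1$ \cite{LL2}, any such class is represented by a symplectic form with the same first Chern class. This form is positive because $V$ is uniruled, and it vanishes on $\Lambda$. By Lemma \ref{h1lemma} and Proposition \ref{latticeprop}, $\Lambda\cong\epsilon E_8$ with $\epsilon\in\{0,1\}$, and $c_1$ vanishes on $\Lambda$.

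Since $c_1\cdot e_i=1$, we get $c_1^2(W)-2\chi(W)-3\sigma(W)=8\epsilon-2$. The left side is an invariant of the plane field $\xi$, so $\epsilon$ does not depend on $W$.
\end{proof}

\subsection{Constraints on singularity links}

\begin{proof}[Proof of Theorem \ref{linkthm}]
By Lemma \ref{gluelemma}(3), the induced contact structure has a uniruled cap. By Theorem \ref{resolutionthm} it has a Stein filling $Z$ diffeomorphic to a resolution, and $b_2(Z)>0$ because $Y\neq S^3$. Theorem \ref{fillingthm} shows that $Z$ has form $E_8$. In particular this resolution has no $(-1)$-curve, so it is minimal.

Since $\epsilon=1$, the convex side of $Y$ in $X$ also has an $E_8$ summand, so $b^-(X)\geq8$. In case (a), Theorem \ref{domainthm} shows that $X$ is rational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linkcor}]
The first statement is immediate from Theorem \ref{linkthm}. For the second, let $Y\subset\R^4$ have contact type. The bounded side is the convex one, since a cap has $\omega_V^2>0$. Embed a large ball containing $Y$ in a rescaled $\CP$. Lemma \ref{gluelemma}(3) and Theorem \ref{resolutionthm} give a Stein filling $Z$ diffeomorphic to a resolution.

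Replace the bounded side of $Y$ in $\R^4$ by a rescaled copy of $Z$. As $b_1(Y)=0$, the result is exact, and it is standard at infinity. By the theorem of Gromov and McDuff \cite{McDuff}, such a manifold is diffeomorphic to $\R^4$. Hence $b_2(Z)=0$ and $Y=S^3$.
\end{proof}

\section{Examples and the proof of Theorem \ref{familythm}}\label{examplesec}

\subsection{Manifolds with vanishing reduced contact invariant}\label{nonexamples}

The obstruction in \cite{MT2} is the nonvanishing of the reduced contact invariant $c_{red}(\xi)$. Here are two cases it leaves undecided.

The connected sum $\Sigma(2,3,5)\#\Sigma(2,3,5)$ is an $L$-space, so $c_{red}$ always vanishes. Its unique tight contact structure has a Stein filling with form $E_8\oplus E_8$. By Theorem \ref{fillingthm} it has no uniruled cap, although each summand has one.

The spheres $\Sigma(p,q,npq\pm1)$ are excluded in \cite[Theorem 1.8]{MT2}, apart from the family $\Sigma(p,q,pq-1)$. Infinitely many members of that family carry a Stein fillable structure with $c_{red}=0$ \cite[Proposition 3.1]{MT2}. The minimal resolution of $\Sigma(p,q,pq-1)$ has a central curve and three legs, one of length $pq-2$, so it has rank at least $pq+1$. By Theorem \ref{linkthm}, the Poincar\'e sphere is the only member that bounds a Liouville domain in a positive manifold.

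\subsection{Crossing changes and symplectic cobordisms}

Let $L_0$ and $L_1$ be Legendrian knots in a closed contact 3-manifold $M$. We say that $L_1$ is obtained from $L_0$ by \emph{changing a positive crossing} if they are joined by a Legendrian homotopy that is embedded except at one time, when two strands with distinct tangent lines pass through each other and a positive crossing becomes negative. In a front, either two crossings of strands running in the same direction disappear through a tangency, or two crossings of strands running in opposite directions appear. Write $S_\pm$ for the stabilizations.

The next lemma is a symplectic form of the familiar fact that a crossing can be changed by a blowup. The cobordism is one of Gay's handle attachments along a transverse knot \cite{Gay}, and the isotopy in the first step is a relation of the kind studied in \cite{EV}. We construct both directly.

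\begin{lemma}\label{crossinglemma}
Suppose $L_1$ is obtained from $L_0$ by changing a positive crossing. Let $Y_-$ and $Y_+$ be the results of Legendrian surgery on $S_+S_-L_0$ and on $L_1$. If $Y_+$ is a rational homology sphere, then there is a strong symplectic cobordism from $Y_-$ to $Y_+$ with Euler characteristic $1$.
\end{lemma}

\begin{proof}
\emph{Step 1: a model.} Give $S^3\subset\C^2$ the contact form $\alpha=r_1^2\,d\theta+r_2^2\,d\phi$. Off the coordinate circles the contact structure is $\ker(d\phi-p\,d\theta)$, where $p=-r_1^2/r_2^2$. So a map of circles $\phi=f(\theta)$ with $f'<0$ determines a Legendrian knot $\ell(f)$, its 1-jet.

Call $\kappa:[0,2\pi]\to[0,2\pi]$ a \emph{step} if it is smooth, nondecreasing, equal to $0$ near $0$ and equal to $2\pi$ near $2\pi$. Fix a step $\kappa$ with $\kappa'<2$, and put $f_0=-2\theta$ and $f=f_0+\kappa$. Then $\ell(f)$ is Legendrian isotopic to the great circle $\ell(-\theta)$. Let $g$ be a function on the circle that equals $1$ near $\theta=0$ and has exactly two zeros, both simple. For small $\varepsilon>0$ consider the links
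\begin{gather*}
A_0=\ell(f)\cup\ell(f+\varepsilon),\qquad A_1=\ell(f)\cup\ell(f+\varepsilon g),\\
A_2=\ell(f_0)\cup\ell(f_0+\varepsilon g).
\end{gather*}
They agree near $\theta=0$. Orient the two components of each in opposite directions.

We claim that $A_2$ is isotopic, by an isotopy fixed near $\theta=0$, to the result of stabilizing one component of $A_0$ positively and the other negatively. Let $\kappa_1,\kappa_2$ be steps that rise over very short disjoint intervals, with unimodal derivatives. Subtracting $\kappa_i$ from the function defining one component of $A_0$ changes that component only near a segment of constant $(\theta,\phi)$ running to the circle $r_2=0$. This segment misses the other component. In the Lagrangian projection along $\partial_\theta$ the change adds one small kink. Thus
\[
\ell(f-\kappa_1)\cup\ell(f+\varepsilon-\kappa_2)
\]
is obtained by stabilizing each component of $A_0$ once, and the signs are opposite because the orientations are.

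Arrange that $\kappa_2$ passes through $\varepsilon$ at the first zero of $g$, and that $\kappa_1$ passes through $2\pi-\varepsilon$ at the second. Then $\varepsilon+\kappa_1-\kappa_2$ and $\varepsilon g$ take values in $(-2\pi,2\pi)$, have the same simple zeros, and have the same sign elsewhere. Interpolate linearly from $(f-\kappa_1,f+\varepsilon-\kappa_2)$ to $(f_0,f_0+\varepsilon g)$. The derivatives stay negative and the two graphs are never tangent. This proves the claim.

\emph{Step 2: a contact cut.} Let $H=r_2^2-r_1^2=\alpha(\partial_\phi-\partial_\theta)$. The solid torus $T=\{H\geq0\}=\{p\geq-1\}$ is disjoint from $A_2$. Remove its interior and collapse the orbits of $\partial_\phi-\partial_\theta$ on its boundary. The result is a contact manifold $S'$ \cite{Lerman}. The change of toric coordinates
\[
(\theta,\phi,p)\mapsto(\theta,\phi+\theta,p+1)
\]
is a contactomorphism $S'\to S^3$. Near $\ell(f_0)$, linear interpolation from $\theta$ to $\kappa$ joins it through contact embeddings to the map $(\theta,\phi,p)\mapsto(\theta,\phi+\kappa,p+\kappa')$. By isotopy extension there is a contactomorphism $\Phi:S'\to S^3$ given by the latter formula near $\ell(f_0)$. It is the identity near a small ball $B$ about the point of $\ell(f_0)$ with $\theta=0$, and $\Phi(A_2)=A_1$ for small $\varepsilon$.

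\emph{Step 3: placing the model in $M$.} The group $SL_2(\R)$ acts on a Darboux chart by contactomorphisms. So at the double point of the homotopy we can choose a chart $J^1(I)$ in which the strands run in opposite directions over $I$. We may take one strand to be the zero section, and the other to be the 1-jet of a function that is positive for $L_0$ and has two simple zeros for $L_1$.

Removing a point of $\ell(f)$ turns $(S^3,\ell(f))$ into standard $\R^3$ with a Legendrian line. After scaling, $S^3-B$ therefore embeds in our chart so that it meets the zero section exactly in $\ell(f)-B$. For small $\varepsilon$, the second components of $A_0$ and $A_1$ become the jets of a positive function and of a function with two simple zeros. Hence, after Legendrian isotopies, $L_0$ and $L_1$ agree outside $S^3-B$ and meet it in $A_0$ and $A_1$.

By Step 1, inserting $A_2$ instead gives $S_+S_-L_0$. By Step 2, cutting along $T$ turns $(M,S_+S_-L_0)$ into $(M,L_1)$. Since $T$ misses the knot, $Y_+$ is the contact cut of $Y_-$ along $T$.

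\emph{Step 4: the cobordism.} Extend $\alpha$ from a neighborhood of $T$ to a contact form on $Y_-$. Give $[1,R]\times Y_-$ the form $d(s\alpha)$, with $R$ large. Over $T$, the circle action generated by $\partial_\phi-\partial_\theta$ is free and has moment map $sH$. Perform the symplectic cut that removes $\{sH>2\}\subset[1,R]\times T$. The lower boundary is unchanged. The solid torus $\{sH=2\}$ collapses to a disk, so the result has Euler characteristic $1$.

Let $\beta(H)$ be a cutoff function equal to $1$ near $T$ and supported in a slightly larger solid torus. For large $R$ the form $\alpha'=\alpha-\frac2R\beta\,d\phi$ is contact. It vanishes on $\partial_\phi-\partial_\theta$ along $\{H=2/R\}$, so it descends to a contact form on the upper boundary. Letting the parameter $2/R$ decrease to $0$ and applying Gray's theorem identifies this contact manifold with $Y_+$.

The symplectic form is positive on $\ker\alpha'$, because $d\alpha'=d\alpha$ near $T$ and $\alpha'$ is close to $\alpha$ elsewhere. So the upper boundary is weakly convex. As $Y_+$ is a rational homology sphere, the symplectic form is exact near it, and the boundary can be made strongly convex by adding a collar \cite{Eliashberg,OO2}.
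\end{proof}

\subsection{Torus knots in a lens space}

Let $M=S^3/\Z_8$, where $\Z_8$ acts by $(z,w)\mapsto(\zeta z,\zeta^{-1}w)$. For $0<\tau<1$, the flow $(e^{\tau t}z,e^{(1-\tau)t}w)$ is a Liouville flow for $\re(dz\wedge dw)$, with Liouville form
\[
\lambda_\tau=\re\bigl(\tau z\,dw-(1-\tau)w\,dz\bigr).
\]
These forms define positive contact structures on $M$, which we identify with one another by Gray's theorem. Since $\Z_8\subset SU(2)$ commutes with hyperk\"ahler rotation, the structure for $\tau=\frac12$ is that of the $A_7$ singularity. So $M$ is filled by the $A_7$ Milnor fiber.

Let $a,b$ be relatively prime positive integers with $a+b=8n$. The circle action $(e^{iat}z,e^{ibt}w)$ contains $\Z_8$. It gives $M$ a Seifert fibration with multiplicities $a$ and $b$ and Euler number $-8/ab$. For $\tau=a/(a+b)$ the fibers are Legendrian. Let $K_{a,b}$ be a regular fiber.

The circle action multiplies $\tau z\,dw-(1-\tau)w\,dz$ by $e^{i(a+b)t}$, so in $S^3$ the contact planes twist $-(a+b)$ times relative to the fiber framing. Hence in $M$ the fiber framing and the contact framing of $K_{a,b}$ have rational self-linking numbers
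\begin{equation}\label{tbformula}
\frac{ab}{8}\qquad\text{and}\qquad\tb(K_{a,b})=\frac{ab-a-b}{8}.
\end{equation}

Put $c=(ab+1)/8$. The framing with self-linking $-\frac18$ is $-c$ relative to the fiber framing. Surgery with this framing gives a Seifert manifold with multiplicities $a,b,c$ and Euler number
\[
-\frac8{ab}+\frac1c=-\frac1{abc}.
\]
This manifold is $\Sigma(a,b,c)$ with its orientation as a link.

\begin{lemma}\label{homotopylemma}
If $a\equiv3$ and $b\equiv5\pmod8$, then $K_{3,5}$ is obtained from $K_{a,b}$ by changing $\delta=\frac1{16}((a-1)(b-1)-8)$ positive crossings in succession.
\end{lemma}

\begin{proof}
On $\{|z|=1\}$ write $z=e^{i\theta}$ and $zw=u+iv$. There $\lambda_\tau=\tau\,du+v\,d\theta$. So the Liouville flow identifies $M-\{z=0\}$ with $J^1(S^1)$, smoothly in $\tau$, with front coordinates $(8\theta,u)$. The fiber $(e^{iat},e^{ibt})$ has front
\[
s\mapsto(as,\cos ns),\qquad s=8t\in\R/2\pi\Z .
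\]

Suppose $0<b'<b$, where $b'\equiv b\pmod8$ and $b'$ is prime to $a$. Put $n'=(a+b')/8<n$. The fronts
\[
s\mapsto\bigl(as,\ \cos ns+\mu\cos(n's+\varphi)\bigr),\qquad\mu\geq0,
\]
give a Legendrian homotopy that starts at $K_{a,b}$. For large $\mu$ the knot is isotopic to $K_{a,b'}$.

The difference in height between the strands at $s$ and $s+2\pi j/a$, for $0<j<a$, has the form $D=P+\mu Q$. Here $P$ and $Q$ are sinusoids of frequencies $n$ and $n'$, and they are nonzero because $n$ and $n'$ are prime to $a$. For generic $\varphi$ they have no common zero. So at a multiple zero of $D$ we have $\mu>0$, $Q\neq0$, and
\[
\partial_s^2D=(n^2-n'^2)\mu Q,\qquad\partial_\mu D=Q .
\]
These have the same sign, so two crossings disappear as $\mu$ increases. After a small perturbation such events occur one at a time. Thus $K_{a,b'}$ is obtained from $K_{a,b}$ by changing positive crossings. Exchanging $z$ and $w$, we can decrease $a$ in the same way.

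If $(a,b)\neq(3,5)$, one entry can always be decreased within its congruence class so that the pair stays positive and relatively prime. If $b>a+2$, pass to $(a,a+2)$. If $b<a+2$, pass to $(b-2,b)$. If $b=a+2$, pass to $(a,5)$ when $5\nmid a$ and to $(a-8,b)$ when $5\mid a$. So we reach $(3,5)$. Each crossing change lowers $\tb$ by $2$, and \eqref{tbformula} gives their number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{familythm}]
Suppose $a\equiv\pm3\pmod8$. By symmetry we may take $a\equiv3$. Let $K_{a,b}=L_0,L_1,\dots,L_\delta=K_{3,5}$ be the knots given by Lemma \ref{homotopylemma}, and let $Y_i$ be the result of Legendrian surgery on $(S_+S_-)^{\delta-i}L_i$. Each of these stabilized knots has $\tb=\frac78$, so each surgery framing has self-linking $-\frac18$. Hence every $Y_i$ is an integer homology sphere, with $Y_0=\Sigma(a,b,c)$ and $Y_\delta=\Sigma(2,3,5)$. Lemma \ref{crossinglemma} gives a strong cobordism from $Y_0$ to $Y_\delta$ of Euler characteristic $\delta$.

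The contact structure on $Y_\delta$ is Stein fillable, so it is the unique fillable structure on the Poincar\'e sphere. The complement of the Weinstein $E_8$ plumbing in $\CP\#8\CPb$ \cite[Section 1.1]{MT2} is a uniruled cap for it, of Euler characteristic $2$. On the other side, $Y_0$ bounds the Weinstein domain $W$ formed by attaching a 2-handle to the $A_7$ Milnor fiber, and $\chi(W)=9$. By Lemma \ref{gluelemma}, $W$ embeds after rescaling in a positive manifold $X$ with $\chi(X)=11+\delta$. Since $b_2(W)=8$, Theorem \ref{domainthm} gives $X\cong\CP\#(8+\delta)\CPb$.

Now suppose $a\equiv\pm1\pmod8$. A resolution graph for $\Sigma(a,b,c)$ is obtained from that of the $(a,b)$-weighted resolution of $\C^2/\Z_8$ by joining one vertex of weight $-c$ to the central vertex. Blowing the weighted resolution down to the $A_7$ chain leaves a resolution with eight curves: the chain and one more curve $C$.

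Write $C=x+y$, where $x$ lies in the dual lattice $A_7^*$ and $y$ is orthogonal to $A_7$. Unimodularity gives $y^2=-\frac18$. The class of $x$ in $A_7^*/A_7=H_1(M)$ is that of $K_{a,b}$, which is $a$ times the class of the core $\{w=0\}$. That core is a meridian of an end vertex of the chain, whose dual vector has square $-\frac78$. So $x^2\equiv-\frac78\pmod2$ and $C^2$ is odd. The minimal resolution is therefore odd or of rank less than $8$, and Theorem \ref{linkthm} applies.
\end{proof}

\section{Proof of Theorem \ref{resolutionthm}}\label{resolutionsec}

We first use the cap to identify the Heegaard Floer contact invariant. We then remove the handles of the plumbing one at a time by contact surgery, and use convex surfaces to show that this process can stop only at $S^3$. Floer homology is taken with $\Z/2$ coefficients.

\subsection{A symplectic surface in the cap}

We use the following result \cite[Theorem 1.7(a)]{MT2}. Suppose $(Y,\xi)$ is a separating contact type hypersurface in a closed symplectic 4-manifold, and the concave side contains a connected symplectic surface of genus $g$ with self-intersection greater than $\max\{0,2g-2\}$. Then the image $c_{red}(\xi)$ of $c^+(\xi)$ in $HF_{red}(-Y)$ is zero.

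In \cite{MT2} the surface is found using a Weinstein structure on the convex side. We use instead transversality along $Y$, in the manner of Giroux and Mohsen's construction of open books.

\begin{lemma}\label{credlemma}
If a strongly fillable contact rational homology sphere $(Y,\xi)$ has a uniruled cap $V$, then $c_{red}(\xi)=0$.
\end{lemma}

\begin{proof}
Glue $V$ to a filling to get $(X,\omega)$. On a collar of $Y$ we have $\omega=d(e^t\alpha)$, with $t\geq0$ in $V$. Since $H^2(Y;\R)=0$, a small perturbation supported off the collar makes $[\omega]/2\pi$ rational and keeps $c_1\cdot\omega_V>0$. After scaling $\omega$, there is a Hermitian line bundle $\mathcal L$ with curvature $-i\omega$. On the collar its connection differs from $d-ie^t\alpha$ by a flat connection, which has finite holonomy. After scaling again, $\mathcal L$ has a unit section $\nu$ over the collar with $\nabla\nu=-ie^t\alpha\otimes\nu$.

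Choose a compatible $J$ that, on the collar, preserves $\xi$ and takes $\partial_t$ to the Reeb field. The section $\rho=e^{-N(e^t-1)}\nu^N$ of $\mathcal L^N$ satisfies
\[
\nabla\rho=-Ne^t(dt+i\alpha)\otimes\rho .
\]
Thus $\bar\partial\rho=0$, and $\nabla\rho$ vanishes on $\xi$.

By Donaldson's theorem \cite{Donaldson} and Mohsen's version for real hypersurfaces \cite[Section 2.2]{Mohsen}, there are $C,\eta>0$ and, for all large $N$, sections $s$ of $\mathcal L^N$ with
\begin{gather*}
|\nabla^ms|\leq CN^{m/2}\quad(m=0,1,2),\qquad|\bar\partial s|\leq C,\\
\max\{|s|,N^{-1/2}|\nabla s|\}\geq\eta\ \text{ on }X,\qquad
\max\{|s|,N^{-1/2}|\nabla_\xi s|\}\geq\eta\ \text{ on }Y.
\end{gather*}
Here $\nabla_\xi s$ is the restriction of $\nabla s$ to $\xi$. Put $\varepsilon=N^{-3/4}$. By the upper bounds, the last inequality holds with $\eta/2$ in place of $\eta$ on $\{|t|\leq\varepsilon\}$, once $N$ is large.

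Let $\beta(t)$ be a fixed cutoff function, supported in the collar and equal to $1$ near $t=0$. On $V'=V\cup\{-\varepsilon\leq t\leq0\}$ consider $\sigma=s-\beta\rho$. It has no zeros on $\partial V'$, because $|\rho|\to\infty$ there. On $\{t\geq\varepsilon\}$ we have $|\rho|\leq e^{-N^{1/4}}$, so $\beta\rho\to0$ in $C^1$. In particular $|\bar\partial\sigma|$ is bounded on $V'$.

At each zero of $\sigma$, the norm $|\nabla\sigma|$ is at least a fixed positive multiple of $N^{1/2}$. Outside $\{|t|\leq\varepsilon\}$ this follows from the estimate on $X$. Inside it, either $|\nabla_\xi\sigma|=|\nabla_\xi s|\geq\frac\eta2N^{1/2}$, or $|\rho|=|s|\geq\frac\eta2$. In the second case $|\nabla\rho|$ is at least a fixed multiple of $N$, while $|\nabla s|\leq CN^{1/2}$.

So for large $N$ the zero set of $\sigma$ is a closed symplectic surface $\Sigma\subset V'$, in the real class $\frac N{2\pi}\omega_V$. Since $c_1\cdot\Sigma>0$, some component $\Sigma_0$ has $c_1\cdot\Sigma_0>0$, and so $\Sigma_0^2>2g(\Sigma_0)-2$ by adjunction. Also $\Sigma_0^2=\Sigma_0\cdot\Sigma=\frac N{2\pi}\omega(\Sigma_0)>0$. Apply the quoted result to $\partial V'$.
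\end{proof}

\subsection{Removing vertices}

Let $G$ be a negative definite plumbing forest of spheres $C_v$. Let $X_G$ be the plumbing, taking the boundary sum over components, and let $Y_G=\partial X_G$. Each vertex $v$ determines a circle fiber $\mu_v\subset Y_G$. A \emph{Legendrian fiber} at $v$ is a Legendrian knot $L$ smoothly isotopic to $\mu_v$. We write $\tw(L)$ for its contact framing relative to the fiber framing.

Regard $X_G$ minus a ball as a cobordism from $-Y_G$ to $S^3$. Say that $G$ \emph{detects} a contact structure $\xi$ on $Y_G$ if $F^+_{X_G,\s}(c^+(\xi))\neq0$ for some spin$^c$ structure $\s$. In this case $\xi$ is tight. By the blowup formula \cite{OS2}, every blowup of $G$ also detects $\xi$.

\begin{lemma}\label{detectlemma}
Let $(Y,\xi)$ be as in Theorem \ref{resolutionthm}, and let $G$ be the graph of a good resolution. Then $G$ detects $\xi$.
\end{lemma}

\begin{proof}
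The class $c^+(\xi)$ lies in $\ker U$, and it is nonzero since $\xi$ is strongly fillable \cite{Ghiggini}. By Lemma \ref{credlemma} it comes from $HF^\infty(-Y)$. So it is the bottom element of the tower, in degree $-d(Y,\s_\xi)$.

Since $b_1(Y)=0$, the graph $G$ is a tree of spheres. For every negative definite tree,
\[
d(Y_G,\s_\xi)=\max\tfrac14\bigl(c_1(\s)^2+|G|\bigr),
\]
where $\s$ ranges over the extensions of $\s_\xi$ to $X_G$. This formula, conjectured by N\'emethi, follows from Zemke's work on lattice homology \cite{Zemke,Khan}. For a maximizing $\s$, the map $F_{X_G,\s}$ takes degree $-d(Y,\s_\xi)$ to degree $0$. It is an isomorphism on $HF^\infty$ because $X_G$ is negative definite \cite{OS1}, and $HF^\infty_0(S^3)\to HF^+_0(S^3)$ is an isomorphism. Hence $F^+_{X_G,\s}(c^+(\xi))\neq0$.
\end{proof}

\begin{lemma}\label{surgerylemma}
Suppose $G$ detects $\xi$, and let $L$ be a Legendrian fiber at $v$. Then $\tw(L)\leq-1$. If $\tw(L)=-1$, then $\xi$ is obtained by Legendrian surgery from a contact structure detected by $G-v$, and the trace of the surgery is $X_G-X_{G-v}$.
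\end{lemma}

\begin{proof}
Suppose $\tw(L)=-1$. Contact $(+1)$-surgery on $L$ uses the fiber framing, so it undoes the handle at $v$. It gives a contact structure $\xi'$ on $Y_{G-v}$, and that handle becomes a Legendrian surgery from $\xi'$ to $\xi$. By \cite[Lemma 2.11]{Ghiggini}, the map induced by the handle takes $c^+(\xi)$ to $c^+(\xi')$ in one spin$^c$ structure and to zero in all others. Each $F^+_{X_G,\s}$ is the composition of one of these maps with a map for $X_{G-v}$. Hence $G-v$ detects $\xi'$, and in particular $\xi'$ is tight.

If $\tw(L)\geq0$, stabilize $L$ until $\tw=-1$. Contact $(+1)$-surgery on a stabilized knot is overtwisted, which contradicts the previous paragraph.
\end{proof}

\begin{lemma}\label{convexlemma}
Let $G$ be a negative definite tree and $\xi$ a tight contact structure on $Y_G$. Suppose that
\begin{enumerate}
\item every Legendrian fiber of $G$ has $\tw\leq-2$, and
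\item every Legendrian fiber of every iterated blowup of $G$ has $\tw<0$.
\end{enumerate}
Then the curves of $G$ contract to a smooth point.
\end{lemma}

We prove this lemma in the next subsection.

\begin{proof}[Proof of Theorem \ref{resolutionthm}]
Start with the graph $G$ of Lemma \ref{detectlemma}. Use Lemma \ref{surgerylemma} to remove vertices for as long as there is a Legendrian fiber with $\tw=-1$. We arrive at a subforest $G'$, possibly empty, that detects a contact structure $\xi'$ and has no such fiber. By Lemma \ref{surgerylemma}, it satisfies conditions (1) and (2) of Lemma \ref{convexlemma}.

The tight structure $\xi'$ is a connected sum over the components of $G'$ \cite{Colin}. Both conditions pass to each summand, since a Legendrian knot can be moved off a Darboux ball. So each component of $G'$ contracts to a smooth point. Thus $(Y_{G'},\xi')$ is the tight 3-sphere, and $B^4\cup(X_G-X_{G'})$ is a Stein filling of $\xi$. It is diffeomorphic to the resolution obtained from $X_G$ by contracting $G'$.
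\end{proof}

\subsection{Proof of Lemma \ref{convexlemma}}

We use the convex surface theory of \cite{Honda}. The argument carries over to trees a method used for Seifert manifolds in \cite{EH,Ghiggini2}.

If $G$ is a single vertex, blow it up once. The new fiber is isotopic to the old one and its framing is greater by one, so both hypotheses persist. We may therefore assume that every vertex has valence $d_v\geq1$. Put $b_v=C_v^2$.

The edges of $G$ give tori $T_{vw}$ that cut $Y_G$ into pieces $M_v=P_v\times S^1$, where $P_v$ is a sphere with $d_v$ holes. The fibers $\mu_v,\mu_w$ form a basis of $H_1(T_{vw})$. The oriented boundary component of $P_v$ on $T_{vw}$ has class
\begin{equation}\label{sectioneq}
\sigma_{vw}=-\mu_w-n_{vw}\mu_v,\qquad\text{where }\sum_wn_{vw}=b_v .
\end{equation}

\emph{Step 1: a minimal system of tori.} Make the tori convex. As $\xi$ is tight, their dividing curves are essential. A Legendrian divide has twisting zero relative to its torus. Each primitive class $x\mu_v+y\mu_w$ with $x,y\geq0$ is a fiber of $G$ or of an iterated blowup of the edge $vw$, and its fiber framing is the torus framing. So by (2), the coherently oriented dividing set has class
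\[
\pm2(t_{wv}\mu_v-t_{vw}\mu_w)
\]
for positive integers $t_{vw}$ and $t_{wv}$. A ruling curve in the class $\mu_v$ has $\tw=-t_{vw}$, so $t_{vw}\geq2$ by (1). Among all convex systems of tori isotopic to the given one, choose one that minimizes $\sum(t_{vw}+t_{wv})$.

For this system there is no bypass in $M_v$ along a ruling curve of class $\mu_v$ on $T_{vw}$. Indeed, if the torus has more than two dividing curves, attaching the bypass removes two of them and lowers both $t_{vw}$ and $t_{wv}$. If it has two, then since $t_{vw}\geq2$, the attachment replaces the fraction $t_{wv}/t_{vw}$ by one of its two Farey parents \cite[Lemma 3.15]{Honda}. This lowers $t_{vw}$ and does not raise $t_{wv}$. Either outcome contradicts minimality.

It follows that on a convex vertical annulus joining two boundary components of $M_v$, every dividing arc runs from one end to the other. So $t_{vw}$ does not depend on $w$, and we call it $t_v$. By the imbalance principle, it also follows that no Legendrian knot in $M_v$ that is isotopic there to the fiber has $-t_v<\tw<0$.

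\emph{Step 2: an inequality at each vertex.} By \eqref{sectioneq}, the dividing set on $T_{vw}$ has class
\[
2\bigl(t_v\sigma_{vw}+(t_w+n_{vw}t_v)\mu_v\bigr).
\]
Cut $M_v$ along $d_v-1$ convex vertical annuli to get a solid torus $D^2\times S^1$, and round the edges. The two copies of each annulus make opposite contributions to the class of the dividing set, and rounding its four edges contributes $-2\mu_v$ \cite[Lemma 3.11]{Honda}. With $\sigma=\partial D^2$, the resulting dividing set has class $2(t_v\sigma-m_v\mu_v)$, where
\[
m_v=d_v-1-b_vt_v-\sum_{w\sim v}t_w .
\]
(As a check on signs, cutting an invariant neighborhood of a convex torus in this way gives $m=1$, a standard neighborhood of a ruling curve.)

If $m_v>0$, this tight solid torus contains boundary-parallel convex tori of every slope between that of its boundary and the meridian \cite[Section 4]{Honda}. In particular it contains a Legendrian core with $\tw=-\lceil t_v/m_v\rceil$. If $m_v\geq2$, then $\lceil t_v/m_v\rceil<t_v$ because $t_v\geq2$, and this contradicts Step 1. Hence $m_v\leq1$ for every $v$.

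\emph{Step 3: the canonical cycle.} Realize $X_G$ as a resolution of a normal surface germ. Let $K=\sum k_vC_v$ be its canonical cycle, the rational cycle with $K\cdot C_v=-b_v-2$. Then
\[
\Bigl(K-\sum_w(t_w-1)C_w\Bigr)\cdot C_v=m_v-1\leq0\quad\text{for all }v .
\]
On a resolution, a rational cycle that meets every exceptional curve nonpositively has nonnegative coefficients. So $k_v\geq t_v-1>0$ for all $v$.

The canonical cycle of the minimal resolution is the pushforward of $K$. It meets every exceptional curve nonnegatively, so its coefficients are nonpositive. Therefore the minimal resolution has no exceptional curves, and the germ is smooth. \qed

\begin{thebibliography}{99}

\bibitem{CM} A. Cavallo and I. Matkovi\v c, \emph{Fillable structures on negative-definite Seifert fibred spaces}, arXiv:2604.28174.

\bibitem{Colin} V. Colin, \emph{Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997).

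\bibitem{Donaldson} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. \textbf{44} (1996).

\bibitem{Eliashberg} Y. Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. \textbf{8} (2004).

\bibitem{Etnyre} J. B. Etnyre, \emph{Planar open book decompositions and contact structures}, Int. Math. Res. Not. (2004).

\bibitem{EH} J. B. Etnyre and K. Honda, \emph{On the nonexistence of tight contact structures}, Ann. of Math. \textbf{153} (2001).

\bibitem{EV} J. B. Etnyre and V. V\'ertesi, \emph{Legendrian satellites}, Int. Math. Res. Not. (2018).

\bibitem{Gay} D. T. Gay, \emph{Symplectic 2-handles and transverse links}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem{Ghiggini} P. Ghiggini, \emph{Ozsv\'ath--Szab\'o invariants and fillability of contact structures}, Math. Z. \textbf{253} (2006).

\bibitem{Ghiggini2} P. Ghiggini, \emph{On tight contact structures with negative maximal twisting number on small Seifert manifolds}, Algebr. Geom. Topol. \textbf{8} (2008).

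\bibitem{Honda} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000).

\bibitem{KK} Y. Karshon and L. Kessler, \emph{Distinguishing symplectic blowups of the complex projective plane}, J. Symplectic Geom. \textbf{15} (2017).

\bibitem{Khan} I. Khan, \emph{The Heegaard Floer $d$-invariant for more rational homology spheres}, arXiv:2605.05332.

\bibitem{Lerman} E. Lerman, \emph{Contact cuts}, Israel J. Math. \textbf{124} (2001).

\bibitem{LLW} J. Li, T.-J. Li and W. Wu, \emph{Symplectic Torelli groups of rational surfaces}, arXiv:2212.01873.

\bibitem{LL1} T.-J. Li and A.-K. Liu, \emph{General wall crossing formula}, Math. Res. Lett. \textbf{2} (1995).

\bibitem{LL2} T.-J. Li and A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$}, J. Differential Geom. \textbf{58} (2001).

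\bibitem{LMY} T.-J. Li, C. Y. Mak and K. Yasui, \emph{Calabi--Yau caps, uniruled caps and symplectic fillings}, Proc. Lond. Math. Soc. \textbf{114} (2017).

\bibitem{Liu} A.-K. Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. \textbf{3} (1996).

\bibitem{MT1} T. E. Mark and B. Tosun, \emph{On contact type hypersurfaces in 4-space}, Invent. Math. \textbf{228} (2022).

\bibitem{MT2} T. E. Mark and B. Tosun, \emph{On Weinstein domains in symplectic manifolds}, arXiv:2512.04278.

\bibitem{McDuff} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem{Mohsen} J.-P. Mohsen, \emph{Transversalit\'e quantitative en g\'eom\'etrie symplectique: sous-vari\'et\'es et hypersurfaces}, arXiv:1307.0837.

\bibitem{OO1} H. Ohta and K. Ono, \emph{Notes on symplectic 4-manifolds with $b_2^+=1$, II}, Internat. J. Math. \textbf{7} (1996).

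\bibitem{OO2} H. Ohta and K. Ono, \emph{Simple singularities and topology of symplectically filling 4-manifold}, Comment. Math. Helv. \textbf{74} (1999).

\bibitem{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003).

\bibitem{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006).

\bibitem{Tange} M. Tange, \emph{The $E_8$-boundings of homology spheres and negative sphere classes in $E(1)$}, arXiv:1408.5528.

\bibitem{Taubes} C. H. Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. \textbf{2} (1995).

\bibitem{Zemke} I. Zemke, \emph{The equivalence of lattice and Heegaard Floer homology}, arXiv:2111.14962.

\end{thebibliography}

\end{document}
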